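\documentclass{amsart}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[mathscr]{eucal}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\ACVF{\mathrm{ACVF}}
\def\VF{\mathrm{VF}}
\def\RV{\mathrm{RV}}
\def\RES{\mathrm{RES}}
\def\rv{\mathrm{rv}}
\def\val{\mathrm{val}}
\def\Var{\mathrm{Var}}
\def\loc{\mathrm{loc}}
\def\bdd{\mathrm{bdd}}
\def\vol{\mathrm{vol}}
\def\Vol{\mathrm{Vol}}
\def\ka{\kappa}
\def\LL{\mathbb{L}}
\def\AAA{\mathbb{A}}
\def\PP{\mathbb{P}}
\def\m{\mathfrak{m}}
\newcommand{\cl}[1]{\langle #1\rangle}

\title[Scissors congruence of arc spaces]{\bf Scissors congruence of arc spaces and a geometric form of Kontsevich's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

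\begin{document}
\begin{abstract}
Motivic integration proves identities in a localized or completed Grothendieck ring, and such identities need not come from any correspondence between the varieties involved. This article determines what a measure preserving bijection of arc spaces says geometrically. In characteristic zero, two smooth varieties have stably congruent arc spaces, in the sense of Hrushovski-Kazhdan, if and only if they become piecewise isomorphic after multiplication by affine and projective spaces. For $K$-equivalent varieties $X$ and $Y$ projective spaces suffice, and the cylinders $X\times\AAA^r$ and $Y\times\AAA^r$ are piecewise isomorphic outside subsets whose dimension is bounded independently of $r$. Over an algebraically closed field, these subsets can be taken empty for large $r$ exactly when $X$ and $Y$ have the same class in the Grothendieck ring. This is the case for birational irreducible symplectic varieties. We do not decide whether it is always the case.
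\end{abstract}
\maketitle

\section{Introduction}\label{intro}

\subsection{}\label{notation}
We fix a field $\ka$ of characteristic zero. Varieties are reduced separated schemes of finite type over $\ka$. Two varieties are {\it piecewise isomorphic} if they admit finite partitions into locally closed subvarieties which are isomorphic in pairs. The classes $\cl{V}$ for this relation form a semiring $K_+(\Var_{\ka})$ under disjoint union and product, and constructible sets also have classes there. The associated ring is the Grothendieck ring $K(\Var_{\ka})$, where the class of $V$ is written $[V]$. In both we put
$$\LL=\cl{\AAA^1},\qquad e=\cl{\mathbb G_m},\qquad p_a=\cl{\PP^{a-1}}=1+\LL+\dots+\LL^{a-1}\quad (a\geq 1).$$
Let $\mathscr M_{\ka}=K(\Var_{\ka})[\LL^{-1}]$, and let $\mathscr M_{\ka,\loc}$ be obtained from it by inverting all $1-\LL^i$ with $i\geq 1$. We also need the semirings
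$$\mathscr S_0=K_+(\Var_{\ka})[p_2^{-1},p_3^{-1},\dots],\qquad \mathscr S=\mathscr S_0[\LL^{-1}].$$
Their construction involves neither subtraction nor division by $e$. The letter $\Pi$ always denotes a finite product of projective spaces.

\subsection{}
Two irreducible smooth complete varieties $X$ and $Y$ are {\it $K$-equivalent} if some smooth complete $Z$ has birational morphisms to both with $K_{Z/X}=K_{Z/Y}$. Birational Calabi-Yau varieties are the main example. Kontsevich \cite{Ko} introduced motivic integration to show that such $X$ and $Y$ have the same class in a completion of $\mathscr M_{\ka}$; see Denef-Loeser \cite{DL}. In the theory of Cluckers-Loeser \cite{CL} a localization replaces the completion.

Hrushovski and Kazhdan \cite{HK,HK2} took as the value of an integral the class of a definable set up to measure preserving bijection. Hrushovski and Loeser \cite{HL} mapped these classes to $\mathscr M_{\ka,\loc}$ and to its monodromic variant. With that map L\^e \cite{Le} proved the integral identity of Kontsevich-Soibelman \cite{KS} after localization, and he raised the problem of what the localization loses. For that particular identity, Nicaise and Payne \cite{NP} later removed it.

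Information is lost even earlier, in the passage from $K_+(\Var_{\ka})$ to $K(\Var_{\ka})$. Larsen and Lunts \cite{LaLu} asked whether varieties with the same class are piecewise isomorphic. Liu and Sebag \cite{LiSe} proved this in several cases, but Borisov \cite{Bo} showed that it fails in general and that $\LL$ is a zero divisor. Becerra and Lupercio \cite{BL} have recently found additive torsion as well. So an identity obtained by motivic integration does not, by itself, allow one to cut the two varieties into matching pieces. Our aim is to obtain such decompositions.

\subsection{}
Let $R$ and $\m$ be the valuation ring and the maximal ideal in the theory $\ACVF(0,0)$ over $\ka((t))$. For a smooth variety $X$ of pure dimension $n$, the arc space is the definable set $X(R)$, with the measure given by local generators of $\Omega_X^n$. Two such sets are {\it congruent} if there is a measure preserving definable bijection between them, up to subsets of smaller dimension. They are {\it stably congruent} if they become congruent after multiplication by a polydisc $R^r\times\m^s$. The first theorem answers the analogue of Hilbert's third problem for this relation.

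\begin{theorem}\label{main}
Let $X$ and $Y$ be smooth varieties of pure dimension $n$. The following are equivalent:
\begin{itemize}
\item[(i)] $X(R)$ and $Y(R)$ are stably congruent;
\item[(ii)] $X\times\AAA^r\times\Pi$ and $Y\times\AAA^r\times\Pi$ are piecewise isomorphic for some $r$ and some $\Pi$.
\end{itemize}
\end{theorem}

To prove that (i) implies (ii), we lift the morphism $\tilde h_1$ of \cite{HL,Le} to the semiring $\mathscr S$. Every geometric series in its definition comes with a factor $\LL-1$, so that only powers of $\LL$ and classes of projective spaces remain in the denominators. For the converse we divide by projective spaces, using an explicit definable bijection.

The closest earlier result is \cite[Thm. 1.1]{HK2}, which gives a retraction onto a ring of varieties after tensoring with $\mathbb Q$ and localizing. Universality statements for the $p$-adic and the Cluckers-Loeser integrals are due to Cluckers-Halupczok \cite{CH} and Stout-Vermeulen \cite{SV}. The positive theory of \cite{CL} takes values in a semiring, but there $\LL-1$ is inverted.

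\subsection{}
For $K$-equivalent varieties no affine factor is needed.

\begin{theorem}\label{Kequiv}
If $X$ and $Y$ are $K$-equivalent, then $X\times\Pi$ and $Y\times\Pi$ are piecewise isomorphic for some $\Pi$.
\end{theorem}

The corresponding identity in the Grothendieck ring is a known consequence of weak factorization; compare \cite[Sec. 7]{Ka}. Our proof is the computation behind Batyrev's stringy invariants \cite{Ba}, arranged so that no variety is ever subtracted.

\subsection{}
The next theorem says how far the factor $\Pi$ can be cancelled. It applies to all the pairs in Theorems \ref{main} and \ref{Kequiv}.

\begin{theorem}\label{cyl}
Let $X$ and $Y$ be varieties of dimension $n$. Let $P$ be a product of affine and projective spaces, of dimension $d$, such that $X\times P$ and $Y\times P$ are piecewise isomorphic.
\begin{itemize}
\item[(i)] For every $r\geq 0$ there are constructible subsets of $X\times\AAA^r$ and $Y\times\AAA^r$, of dimension less than $n+d$, whose complements are piecewise isomorphic.
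\item[(ii)] If $X(\ka)\neq\emptyset$ and $[X]=[Y]$ in $\mathscr M_{\ka}$, then $X\times\AAA^r$ and $Y\times\AAA^r$ are piecewise isomorphic for all large $r$.
\end{itemize}
\end{theorem}

The bound in (i) does not depend on $r$. Part (ii) contrasts with the examples of Borisov and Martin \cite{Bo,Ma}, where $[X]=[Y]$ in $\mathscr M_{\mathbb C}$ and the cylinders are not even birational. The proof rests on a cancellation law in $K_+(\Var_{\ka})$ (Proposition \ref{cancel}). It is modelled on Zylev's argument \cite{Zy} that equicomplementable polyhedra are equidecomposable.

\begin{corollary}\label{equiv}
Let $X$ and $Y$ be $K$-equivalent, with $X(\ka)\neq\emptyset$. The following are equivalent:
\begin{itemize}
\item[(i)] $[X]=[Y]$ in $K(\Var_{\ka})$;
\item[(ii)] $[X]=[Y]$ in $\mathscr M_{\ka}$;
\item[(iii)] $X\times\AAA^r$ and $Y\times\AAA^r$ are piecewise isomorphic for all large $r$.
\end{itemize}
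\end{corollary}

\begin{corollary}\label{sympl}
If $X$ and $Y$ are birational smooth projective irreducible symplectic varieties over $\mathbb C$, then $X\times\AAA^r$ and $Y\times\AAA^r$ are piecewise isomorphic for all large $r$.
\end{corollary}

\begin{remark}
These results fall short of the statement one would most like to have, namely that the conditions of Corollary \ref{equiv} hold for every $K$-equivalence. We neither prove nor disprove it. Nor do we address the injectivity of $\mathscr M_{\ka}\to\mathscr M_{\ka,\loc}$. The preprint \cite{Pw} constructs an integral with values in a completed semiring, and its Theorem 2.6 asserts that the resulting equality for $K$-equivalent varieties descends from the completion. We have not verified that descent and do not use it. Later accounts such as \cite{Ka,Ve} state Kontsevich's theorem only after localization or completion.
\end{remark}

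\setcounter{tocdepth}{1}
\tableofcontents

\section{Preliminaries on measured definable sets}\label{prelim}
The references for this section are \cite{HK,HK2} and \cite{HL}. A summary is given in \cite[Sec. 2 and 3]{Le}.

\subsection{Notation}
We work in $\ACVF(0,0)$ with base structure $\ka((t))$ and $\val(t)=1$. The valued field is $\VF$, the residue field is $\mathbf k$, the value group is $\Gamma$, and $\RV=\VF^{\times}/(1+\m)$. The natural maps are $\rv:\VF^{\times}\to\RV$ and $\val_{\rv}:\RV\to\Gamma$, and a bar denotes reduction modulo $\m$. For $\gamma\in\Gamma^n$ put $|\gamma|=\sum_i\gamma_i$. Four categories will be used.

\begin{itemize}
\item An object of $\vol\VF^{\bdd}[n]$ is a definable set $A\subset\VF^k\times\RV^{\ell}$ with a definable finite-to-one map $A\to\VF^n$ of bounded image. A morphism, or {\it congruence}, is a definable bijection outside subsets of dimension less than $n$ whose Jacobian has valuation zero.
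\item An object of $\vol\RV^{\bdd}[n]$ is a definable set $V\subset\RV^k$ with a definable finite-to-one map $f:V\to\RV^n$ whose valuations are bounded below. Morphisms are definable bijections preserving $|\val_{\rv}f|$.
\item $\vol\RES[n]$ is the full subcategory of those $(V,f)$ for which $\val_{\rv}(V)$ is finite.
\item An object of $\vol\Gamma^{\bdd}[n]$ is a definable subset of $\Gamma^n$ which is bounded below. Morphisms are bijections which preserve $|\cdot|$ and are given piecewise by elements of $\mathrm{GL}_n(\mathbb Z)\ltimes\mathbb Z^n$.
\end{itemize}
The direct sum over $n$ is indicated by $[*]$, and $K_+$ denotes the Grothendieck semiring. The lift of an object $(V,f)$ of $\vol\RV^{\bdd}[n]$ is
$$\Lambda(V,f)=\{(y,v)\in(\VF^{\times})^n\times V\mid \rv(y)=f(v)\}.$$

\subsection{The Hrushovski-Kazhdan morphisms}
We use the following result of \cite{HK} and \cite[Sec. 3]{HK2}, in the form employed in \cite[Sec. 8]{HL} and \cite[Subsec. 3.1]{Le}.

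\begin{theorem}[Hrushovski-Kazhdan]\label{HKthm}
{\rm (i)} The rule $[V]\otimes[\Delta]\mapsto[V\times\val_{\rv}^{-1}(\Delta)]$ defines a surjective morphism of semirings
$$\Psi:K_+(\vol\RES[*])\otimes K_+(\vol\Gamma^{\bdd}[*])\to K_+(\vol\RV^{\bdd}[*]).$$
Its kernel is the congruence relation generated by $[\val_{\rv}^{-1}(\gamma)]_1\otimes 1\sim 1\otimes[\gamma]_1$, for $\gamma\in\mathbb Q$.

{\rm (ii)} Let $I'_{\mathrm{sp}}$ be the congruence relation generated by $[1]_1\sim[\RV^{>0}]_1$. There is a morphism of semirings
$$\int:K_+(\vol\VF^{\bdd}[*])\to K_+(\vol\RV^{\bdd}[*])/I'_{\mathrm{sp}}$$
which sends $[\Lambda(V,f)]$ to the class of $(V,f)$.
\end{theorem}

\subsection{Tubes}
Let $X$ be smooth of pure dimension $n$, and let $V\subset X$ be constructible. The {\it tube} of $V$ is
$$T_X(V)=\{x\in X(R)\mid \bar x\in V\}.$$
Partition $V$ into finitely many pieces, each contained in an affine open set $U$ with an \'etale map $\varphi:U\to\AAA^n$. These maps make $T_X(V)$ an object of $\vol\VF^{\bdd}[n]$. Its congruence class does not depend on the choices, because the Jacobian between two systems of \'etale coordinates is a unit. For a single piece $V\subset U$, Hensel's lemma shows that $x\mapsto(\varphi(x),\bar x)$ is a congruence
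\begin{equation}\label{hensel}
T_X(V)\cong\{(y,v)\in R^n\times V(\mathbf k)\mid \bar y=\varphi(v)\}.
\end{equation}

\begin{lemma}\label{tubes}
Let $X$ and $Y$ be smooth of pure dimension $n$. If the constructible sets $V\subset X$ and $W\subset Y$ are piecewise isomorphic, then $T_X(V)$ and $T_Y(W)$ are congruent.
\end{lemma}

\begin{proof}
By additivity and noetherian induction, we may assume that there is an isomorphism $\theta:V\to W$ of smooth irreducible locally closed subvarieties, of dimension $d$, and we may shrink them. Near the generic point of $V$, choose functions $\varphi_1,\dots,\varphi_d$ which restrict to \'etale coordinates on $V$, and generators $\varphi_{d+1},\dots,\varphi_n$ of the ideal of $V$. Near the generic point of $W$, choose lifts $\psi_i$ of the functions $\varphi_i\circ\theta^{-1}$ for $i\leq d$, and generators $\psi_{d+1},\dots,\psi_n$ of the ideal of $W$. After shrinking, $\varphi$ and $\psi$ are \'etale and $\psi\circ\theta=\varphi|_V$. By (\ref{hensel}), the map $(y,v)\mapsto(y,\theta(v))$ gives the congruence.
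\end{proof}

\section{From definable sets to piecewise isomorphism classes}\label{volume}

\subsection{The semirings $\mathscr N$ and $\mathscr N_0$}\label{N}
Regard $e$ for the moment as an indeterminate, with $\LL=e+1$. Then $\LL$ and all the $p_a$ lie in $\mathbb N[e]$, and $ep_a=\LL^a-1$ in $\mathbb Z[e]$. Put
$$\mathscr N_0=\mathbb N[e][p_2^{-1},p_3^{-1},\dots],\qquad\mathscr N=\mathscr N_0[\LL^{-1}].$$
The map $e\mapsto\cl{\mathbb G_m}$ defines morphisms $\mathscr N_0\to\mathscr S_0$ and $\mathscr N\to\mathscr S$.

Both $\mathscr N_0$ and $\mathscr N$ embed in the field $\mathbb Q(e)$, since an equality $g/s=g'/s'$ in that field means that $gs'=g's$ in $\mathbb N[e]$. Consequently, an identity between two elements of $\mathscr N_0$ or $\mathscr N$ may be checked in $\mathbb Q(e)$, where we can subtract and divide by $e$. It then holds in $\mathscr S_0$ or $\mathscr S$.

\subsection{The morphism $\alpha$}
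For an object $\Delta$ of $\vol\Gamma^{\bdd}[n]$, consider the series
$$\alpha(\Delta)=e^n\sum_{\gamma\in\Delta\cap\mathbb Z^n}\LL^{-|\gamma|}\ \in\mathbb Q((\LL^{-1})).$$
It is well defined because $\Delta$ is bounded below.

\begin{lemma}\label{alpha}
The series $\alpha(\Delta)$ lies in $\mathscr N$, and $\alpha$ defines a morphism of semirings $K_+(\vol\Gamma^{\bdd}[*])\to\mathscr N$.
\end{lemma}

\begin{proof}
A translate of $\Delta\cap\mathbb Z^n$ is a Presburger subset of $\mathbb N^n$. By \cite{GS} and \cite{ES}, the set $\Delta\cap\mathbb Z^n$ is therefore a finite disjoint union of sets $c+\mathbb Nv_1+\dots+\mathbb Nv_d$, with $v_1,\dots,v_d\in\mathbb N^n$ linearly independent. In particular $d\leq n$ and $|v_i|\geq 1$. Such a set contributes
$$e^n\,\LL^{-|c|}\prod_{i=1}^d\frac{1}{1-\LL^{-|v_i|}}=e^{n-d}\,\LL^{-|c|}\prod_{i=1}^d\frac{\LL^{|v_i|}}{p_{|v_i|}},$$
which belongs to $\mathscr N$. Morphisms of $\vol\Gamma^{\bdd}[n]$ preserve both $\mathbb Z^n$ and $|\cdot|$, so they preserve the series. Additivity and multiplicativity are clear for the series, hence they hold in $\mathscr N$ by Subsection \ref{N}.
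\end{proof}

\subsection{The morphism $\beta$}
Call a point of $\RV^k$ {\it unramified} if its valuation lies in $\mathbb Z^k$. Definable maps take unramified points to unramified points. Indeed, the type of an unramified point is realized by some $v\in\RV(F)^k$, where $F=\ka'((t))$ and $\ka'$ is an algebraically closed extension of $\ka$. The image of $v$ has coordinates in $\RV(F^{\mathrm{alg}})$ and is fixed by the Galois group of $F$. That group moves every element of $\RV(F^{\mathrm{alg}})$ whose valuation is not an integer.

Let $(V,f)$ be an object of $\vol\RES[n]$. For $j\in\mathbb Z$, let $V_j$ be the set of unramified points of $V$ at which $|\val_{\rv}f|=j$. Only finitely many $V_j$ are nonempty. Dividing the coordinates by powers of $\rv(t)$ identifies $V_j$ with a finite disjoint union of definable subsets of $(\mathbf k^{\times})^k$, that is, with a constructible set over $\ka$. Put
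$$\beta(V,f)=\sum_{j\in\mathbb Z}\cl{V_j}\,\LL^{-j}\ \in\mathscr S.$$
A morphism $(V,f)\to(V',f')$ restricts to definable bijections $V_j\to V'_j$. In characteristic zero, a definable bijection between constructible sets is a piecewise isomorphism. Since $\beta$ is compatible with disjoint unions and products, it defines a morphism of semirings $K_+(\vol\RES[*])\to\mathscr S$.

\subsection{The morphism $\Vol$}

\begin{proposition}\label{Vol}
There is a morphism of semirings
$$\Vol:K_+(\vol\VF^{\bdd}[*])\to\mathscr S$$
such that $\Vol(T_X(V))=\cl{V}$ for every constructible subset $V$ of a smooth variety $X$ of pure dimension. In particular $\Vol(X(R))=\cl{X}$, $\Vol(R)=\LL$ and $\Vol(\m)=1$.
\end{proposition}

\begin{proof}
We view $\alpha$ as taking values in $\mathscr S$. For $\gamma\in\mathbb Z$, both $\beta(\val_{\rv}^{-1}(\gamma))$ and $\alpha(\{\gamma\})$ are equal to $e\LL^{-\gamma}$. For $\gamma\in\mathbb Q\setminus\mathbb Z$, both vanish. By Theorem \ref{HKthm}(i), we have $\beta\otimes\alpha=h\circ\Psi$ for a morphism $h:K_+(\vol\RV^{\bdd}[*])\to\mathscr S$. Moreover
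$$h([\RV^{>0}]_1)=e\sum_{j\geq1}\LL^{-j}=1=h([1]_1).$$
Thus $h$ factors through the quotient by $I'_{\mathrm{sp}}$, and we set $\Vol=h\circ\int$.

To compute the volume of a tube, we may partition $V$ as finely as we like. After translating coordinates by constants, we may then assume that $V$ is embedded in a torus $\mathbb G_m^k$, that (\ref{hensel}) holds, and that $\varphi(V)\subset\mathbb G_m^n$. Now $T_X(V)$ is congruent to $\Lambda(V,\varphi)$, and so $\Vol(T_X(V))=\beta(V,\varphi)=\cl{V}$.
\end{proof}

\section{Proof of the congruence criterion (Theorem \ref{main})}\label{proofmain}

\subsection{Division by a projective space}
For $a\geq 2$, consider the bounded definable set
$$C_a=\{(s,u)\in\VF^2\mid s\in\m\setminus\{0\},\ u\in s^{a-1}\m\}.$$

\begin{lemma}\label{division}
The sets $\PP^{a-1}(R)\times C_a$ and $\m^{a+1}$ are congruent.
\end{lemma}

\begin{proof}
The set $\PP^{a-1}(R)$ is the disjoint union, for $1\leq i\leq a$, of
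$$D_i=\{x\in R^a\mid x_i=1,\ x_j\in\m\ \text{for}\ j<i\},$$
where $D_i$ is measured by the coordinates $x_j$ with $j\neq i$. Define a map on $D_i\times C_a$ by
$$(x,s,u)\mapsto(sx,\ s^{1-a}u).$$
It is a bijection onto the set of $(z,w)\in(\m^a\setminus\{0\})\times\m$ such that $i$ is the first index at which $\val(z_i)$ is minimal. Its Jacobian is $\pm s^{a-1}s^{1-a}=\pm1$. The $a$ images form a partition of the complement of $\{0\}\times\m$ in $\m^{a+1}$.
\end{proof}

\subsection{The two implications}
Suppose that $X(R)\times R^r\times\m^s$ and $Y(R)\times R^r\times\m^s$ are congruent. Proposition \ref{Vol} gives $\cl{X}=\cl{Y}$ in $\mathscr S$. By the definition of a localized semiring, $\cl{X}$ and $\cl{Y}$ become equal in $K_+(\Var_{\ka})$ after multiplication by a product of a power of $\LL$ and of some $p_a$. This is (ii).

Conversely, assume (ii) with $\Pi=\prod_i\PP^{a_i-1}$ and all $a_i\geq2$. By Lemma \ref{tubes}, the sets $X(R)\times R^r\times\Pi(R)$ and $Y(R)\times R^r\times\Pi(R)$ are congruent. Multiply both by $\prod_iC_{a_i}$ and apply Lemma \ref{division}. We obtain (i), with $s=\sum_i(a_i+1)$. Theorem \ref{main} is proved.

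\subsection{The statement for rings}
The same argument identifies the exact localization which the Hrushovski-Kazhdan ring imposes on varieties.

\begin{corollary}\label{ring}
Let $X$ and $Y$ be as in Theorem \ref{main}. Then $[X(R)]=[Y(R)]$ in the localization of the ring $K(\vol\VF^{\bdd}[*])$ at $[R]$ and $[\m]$ if and only if $[X]=[Y]$ in $\mathscr M_{\ka}[p_2^{-1},p_3^{-1},\dots]$.
\end{corollary}

\begin{proof}
The latter ring is the ring associated with $\mathscr S$, so necessity follows from Proposition \ref{Vol}. Conversely, equality in that ring means that, for some $P=\AAA^r\times\Pi$ and some variety $W$, the varieties $(X\times P)\sqcup W$ and $(Y\times P)\sqcup W$ are piecewise isomorphic. For large $s$ we may regard $W$ as a constructible subset of $\AAA^N$, where $N=n+\dim P+s$. Apply Lemma \ref{tubes} to the subset $(X\times P\times\{0\})\sqcup W$ of $(X\times P\times\AAA^s)\sqcup\AAA^N$, and to its analogue for $Y$. After subtracting the tube of $W$, we get
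$$\big([X(R)]-[Y(R)]\big)\,[R]^r\,[\Pi(R)]\,[\m]^s=0.$$
By Lemma \ref{division}, the class $[\Pi(R)]$ is invertible once $[\m]$ is.
\end{proof}

\begin{remark}
The ring does not suffice for Theorem \ref{main}. The Calabi-Yau threefolds of \cite{Bo,Ma} have equal classes in $\mathscr M_{\mathbb C}$, but they are not stably birational. Their arc spaces therefore have the same motivic volume without being stably congruent.
\end{remark}

\section{Proof for $K$-equivalent varieties (Theorem \ref{Kequiv})}\label{proofK}

\subsection{Weighted divisors}\label{weighted}
Let $Z$ be a smooth variety, and let $\bigcup_{i\in J}E_i$ be a simple normal crossings divisor whose components carry integer weights $\nu_i\geq1$. For $I\subset J$, let $E_I^{\circ}$ be the set of points which lie on $E_i$ exactly when $i\in I$. Put
$$\sigma(Z)=\sum_{I\subset J}\cl{E_I^{\circ}}\prod_{i\in I}p_{\nu_i}^{-1}\ \in\mathscr S_0.$$
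Since $p_1=1$, components of weight $1$ may be added or forgotten without changing $\sigma(Z)$.

Let $C\subset Z$ be a smooth irreducible closed subvariety of codimension $c$ which has normal crossings with the divisor. Number the components so that those containing $C$ are $E_1,\dots,E_{\ell}$. On the blow-up $Z'$ of $C$, let the strict transforms keep their weights, and give the exceptional divisor the weight
$$\nu=c-\ell+\nu_1+\dots+\nu_{\ell}.$$

\begin{lemma}\label{blowup}
One has $\sigma(Z')=\sigma(Z)$ in $\mathscr S_0$.
\end{lemma}

\begin{proof}
Nothing changes outside $C$. Over a nonempty stratum $C\cap E_I^{\circ}$, the exceptional divisor is a $\PP^{c-1}$-bundle. It can be trivialized Zariski locally so that the strict transforms of $E_1,\dots,E_{\ell}$ cut out the first $\ell$ coordinate hyperplanes. The strict transforms of the other $E_i$ with $i\in I$ contain the whole fiber.

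Put $\nu_i=1$ for $\ell<i\leq c$, and stratify the fiber by all $c$ coordinate hyperplanes. It then suffices to prove the identity
\begin{equation}\label{fiber}
p_{\nu}^{-1}\sum_{S\subsetneq\{1,\dots,c\}}e^{c-1-|S|}\prod_{i\in S}p_{\nu_i}^{-1}=\prod_{i=1}^cp_{\nu_i}^{-1}.
\end{equation}
Both sides lie in $\mathscr N_0$, so we may compute in $\mathbb Q(e)$. There $e+p_a^{-1}=\LL^ap_a^{-1}$, and the sum in (\ref{fiber}) equals
$$\frac1e\left(\prod_{i=1}^c(e+p_{\nu_i}^{-1})-\prod_{i=1}^cp_{\nu_i}^{-1}\right)=\frac{\LL^{\nu}-1}{e}\prod_{i=1}^cp_{\nu_i}^{-1}=p_{\nu}\prod_{i=1}^cp_{\nu_i}^{-1},$$
as required.
\end{proof}

\subsection{Weak factorization}
We use the following form of \cite[Thm. 0.3.1]{AKMW}.

\begin{theorem}[Abramovich-Karu-Matsuki-W{\l}odarczyk]\label{WF}
Let $Z_1$ and $Z_2$ be smooth complete varieties, or algebraic spaces, over $\ka$. Suppose that they contain a common dense open set $U$ whose two complements are simple normal crossings divisors. Then $Z_1$ and $Z_2$ are joined by a chain of blow-ups and blow-downs with smooth irreducible centers disjoint from $U$. At each stage, the complement of $U$ is a simple normal crossings divisor with which the center has normal crossings.
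\end{theorem}

Let $X$ and $Y$ be $K$-equivalent, and let $U$ be a common dense open set. For a prime divisor $E$ on a smooth birational model, let $\nu(E)$ be its log discrepancy over $X$. This is a positive integer because $X$ is smooth. By $K$-equivalence it is also the log discrepancy of $E$ over $Y$. These weights obey the rule of Subsection \ref{weighted} under blow-ups.

Principalization of the ideal of $X\setminus U$ gives a morphism $Z_1\to X$ such that $Z_1\setminus U$ is a simple normal crossings divisor. It is composed of blow-ups whose smooth centers have normal crossings with the earlier exceptional divisors. Hence $\sigma(Z_1)=\cl{X}$ by Lemma \ref{blowup}. In the same way we obtain $Z_2\to Y$ with $\sigma(Z_2)=\cl{Y}$.

Theorem \ref{WF} and Lemma \ref{blowup} give $\sigma(Z_1)=\sigma(Z_2)$. Thus $\cl{X}=\cl{Y}$ in $\mathscr S_0$, which is the assertion of Theorem \ref{Kequiv}.

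\section{Cancellation in the Grothendieck semiring}\label{cancellation}

\subsection{Notation}
In this section points are scheme-theoretic, and the dimension of a point is the transcendence degree of its residue field over $\ka$. A constructible set of dimension at most $\delta$ has finitely many points of dimension $\delta$. It has none exactly when its dimension is less than $\delta$. A piecewise isomorphism induces a bijection on points which preserves dimensions, and its restriction to a constructible subset is a piecewise isomorphism onto the image.

For $v,x\in K_+(\Var_{\ka})$, we write $v\leq x$ if $x=v+w$ for some $w$. We write $v\ll x$ if $Nv\leq x$ for every $N\geq1$. Since $\ka$ is infinite, $\AAA^r$ contains arbitrarily many parallel hyperplanes. Therefore
\begin{equation}\label{small}
x\,g(\LL)\ll x\,\LL^r\qquad\text{for}\ g\in\mathbb N[\LL]\ \text{with}\ \deg g<r.
\end{equation}

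\begin{lemma}\label{trim}
Suppose that $\cl{A}+\cl{V}=\cl{B}+\cl{V'}$, where $V$ and $V'$ have dimension less than $\delta$. Then there are constructible sets $Z\subset A$ and $Z'\subset B$ of dimension less than $\delta$ with
$$\cl{A\setminus Z}=\cl{B\setminus Z'},\qquad\cl{Z}+\cl{V}=\cl{Z'}+\cl{V'}.$$
\end{lemma}

\begin{proof}
Let $\chi:A\sqcup V\to B\sqcup V'$ be a piecewise isomorphism. Put $Z=A\cap\chi^{-1}(V')$ and $Z'=B\cap\chi(V)$. Then $\chi$ maps $A\setminus Z$ onto $B\setminus Z'$, and hence it maps $Z\sqcup V$ onto $Z'\sqcup V'$.
\end{proof}

\subsection{The cancellation law}

\begin{proposition}\label{cancel}
If $\cl{A}+\cl{V}=\cl{B}+\cl{V}$ and $\cl{V}\ll\cl{A}$, then $\cl{A}=\cl{B}$.
\end{proposition}

\begin{proof}
We prove the following by descending induction on $\delta\geq-1$: there are constructible sets $Z\subset A$, $Z'\subset B$ and $W\subset V$, of dimension at most $\delta$, such that
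\begin{equation}\label{stage}
\cl{A\setminus Z}=\cl{B\setminus Z'},\qquad\cl{Z}+\cl{W}=\cl{Z'}+\cl{W}.
\end{equation}
For large $\delta$ we take $Z=A$, $Z'=B$ and $W=V$. For $\delta=-1$ the three sets are empty, and the proposition follows.

Assume (\ref{stage}) for some $\delta\geq0$, and fix a piecewise isomorphism $\psi:A\setminus Z\to B\setminus Z'$. Since $\cl{W}\ll\cl{A}$, the set $A$ contains arbitrarily many disjoint constructible subsets piecewise isomorphic to $W$. Since $Z$ has only finitely many points of dimension $\delta$, one of these subsets contains none of them. Write it as $j(W)$, where $j$ is a piecewise isomorphism onto its image, and put
$$W_1=j^{-1}(Z),\qquad W_0=W\setminus W_1.$$
Then $\dim W_1<\delta$, and $j(W_0)\subset A\setminus Z$. Enlarge the two exceptional sets to
$$Z_1=Z\sqcup j(W_0),\qquad Z'_1=Z'\sqcup\psi(j(W_0)).$$
The map $\psi$ identifies $A\setminus Z_1$ with $B\setminus Z'_1$. The second equality in (\ref{stage}) now reads
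$$\cl{Z_1}+\cl{W_1}=\cl{Z'_1}+\cl{W_1}.$$
By Lemma \ref{trim}, there are $Z_2\subset Z_1$ and $Z'_2\subset Z'_1$, of dimension less than $\delta$, with
$$\cl{Z_1\setminus Z_2}=\cl{Z'_1\setminus Z'_2},\qquad\cl{Z_2}+\cl{W_1}=\cl{Z'_2}+\cl{W_1}.$$
Thus $Z_2$, $Z'_2$ and $W_1$ satisfy (\ref{stage}) for $\delta-1$.
\end{proof}

\section{Proof of the statements on cylinders (Theorem \ref{cyl})}\label{proofcyl}

\subsection{The bounded remainder}\label{remainder}
Put $x=\cl{X}$ and $y=\cl{Y}$. The class of $P$ is a monic polynomial $p\in\mathbb N[\LL]$ of degree $d$, and $xp=yp$. Part (i) is trivial for $r<d$, so let $r\geq d$.

Euclidean division in $\mathbb Z[\LL]$ gives $\LL^r=pq+c$, where $q$ is monic of degree $r-d$ and $\deg c<d$. Separate the positive and negative coefficients by writing $q=q_+-q_-$ and $c=c_+-c_-$. Then $\deg(pq_-)<r$, and
$$\LL^r+pq_-+c_-=pq_++c_+\qquad\text{in}\ \mathbb N[\LL].$$
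Put $v=xpq_-=ypq_-$ and $z=xpq_+=ypq_+$. Multiplying by $x$ and by $y$, we obtain
$$x\LL^r+v+xc_-=z+xc_+,\qquad y\LL^r+v+yc_-=z+yc_+.$$
Add $yc_+$ to the first equality and $xc_+$ to the second. The right hand sides then agree. With $u=xc_-+yc_+$ and $u'=yc_-+xc_+$, this says that
$$x\LL^r+u+v=y\LL^r+u'+v.$$
By (\ref{small}) we have $v\ll x\LL^r$. Hence Proposition \ref{cancel} gives
\begin{equation}\label{key}
x\LL^r+u=y\LL^r+u'.
\end{equation}
Both $u$ and $u'$ have dimension less than $n+d$. Part (i) now follows from Lemma \ref{trim}.

\subsection{Removing the remainder}
Assume that $X(\ka)\neq\emptyset$ and that $[X]=[Y]$ in $\mathscr M_{\ka}$. Then $x\LL^b+w=y\LL^b+w$ for some $b\geq0$ and some $w\in K_+(\Var_{\ka})$. Replacing $X$ and $Y$ by their products with $\AAA^b$, we may assume that
$$x+w=y+w.$$
Every variety is piecewise isomorphic to a constructible subset of an affine space. So we can fix $s$ such that each of $x$, $y$ and $w$ is $\leq\LL^s$.

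Let $r\geq s+d$, and keep the notation of Subsection \ref{remainder}. The relation $x+w=y+w$ shows that the element
$$v'=u+w(c_++c_-)$$
is also equal to $u'+w(c_++c_-)$. Adding $w(c_++c_-)$ to (\ref{key}), we get
$$x\LL^r+v'=y\LL^r+v'.$$
Now $v'\leq2\LL^s(c_++c_-)$, which is a polynomial of degree less than $r$. Thus $v'\ll\LL^r$ by (\ref{small}). Since $X$ has a rational point, $\LL^r\leq x\LL^r$, and so $v'\ll x\LL^r$. Proposition \ref{cancel} gives $x\LL^r=y\LL^r$. This proves (ii), and Theorem \ref{cyl}.

\subsection{Conclusion}

\begin{proof}[Proof of Corollary \ref{equiv}]
Each of (i) and (iii) clearly implies (ii). Theorems \ref{Kequiv} and \ref{cyl} show that (ii) implies (iii). Finally, put $\xi=[X]-[Y]\in K(\Var_{\ka})$. By Theorem \ref{Kequiv} we have $[\Pi]\xi=0$, and $[\Pi]=1+\LL g$ for some polynomial $g$. Hence $\xi=(-\LL g)^b\xi$ for every $b$. If $\xi$ is killed by a power of $\LL$, it is therefore zero. So (ii) implies (i).
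\end{proof}

\begin{proof}[Proof of Corollary \ref{sympl}]
The varieties $X$ and $Y$ have trivial canonical bundles, so they are $K$-equivalent. By Corollary \ref{equiv} it suffices to show that $[X]=[Y]$. This follows from the specialization principle of Nicaise-Shinder \cite{NS}. We give the argument, since algebraic spaces occur.

By a theorem of Huybrechts \cite{Hu}, in the algebraic form of Rie{\ss} \cite[Prop. 2.1]{Ri}, there are smooth proper families of algebraic spaces $\mathcal X$ and $\mathcal Y$ over a smooth pointed curve $(T,0)$, with special fibers $X$ and $Y$, which are isomorphic over $T\setminus\{0\}$. Compactify both in the same way over the missing points of $T$. We obtain smooth complete algebraic spaces $Z_1$ and $Z_2$ with a common open set
$$U=Z_1\setminus X=Z_2\setminus Y.$$
For a space $Z$ in the chain given by Theorem \ref{WF}, write $Z\setminus U=\bigcup_{i\in J}E_i$ and put
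$$\rho(Z)=\sum_{\emptyset\neq I\subset J}(-e)^{|I|-1}[E_I^{\circ}]\ \in K(\Var_{\mathbb C}).$$
Here the class of an algebraic space is defined by stratifying it into varieties.

We claim that $\rho$ is unchanged by each blow-up in the chain. Use the notation of Lemma \ref{blowup}. The center lies in the boundary, so $\ell\geq1$. For $S\subset\{1,\dots,\ell\}$, let $H_S\subset\PP^{c-1}$ be the locus where, among the first $\ell$ coordinates, exactly those indexed by $S$ vanish. As in the proof of that lemma, the claim reduces to the polynomial identity
$$\sum_S(-e)^{|S|}[H_S]=(-e)^{\ell-1}.$$
Multiplying the left hand side by $e$ gives the same weighted sum over $\AAA^c\setminus\{0\}$. That sum is
$$(e-e)^{\ell}\,\LL^{c-\ell}-(-e)^{\ell}=e(-e)^{\ell-1},$$
which proves the identity in $\mathbb Z[e]$. Therefore $[X]=\rho(Z_1)=\rho(Z_2)=[Y]$.
\end{proof}

\end{document}
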